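\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\afk}{\mathfrak{a}}
\newcommand{\bfk}{\mathfrak{b}}
\newcommand{\cfk}{\mathfrak{c}}
\newcommand{\mfk}{\mathfrak{m}}
\newcommand{\nfk}{\mathfrak{n}}
\newcommand{\Afk}{\mathfrak{A}}
\newcommand{\Ifk}{\mathfrak{I}}
\newcommand{\Nfk}{\mathfrak{N}}
\newcommand{\Pfk}{\mathfrak{P}}
\newcommand{\Qfk}{\mathfrak{Q}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Wcal}{\mathcal{W}}
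\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\begin{document}

\title[The Kudla-Rapoport-Yang formula over function fields]{An elementary proof of the Kudla-Rapoport-Yang formula over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wei's theorem expressing the non-constant Fourier coefficients of the central derivative of an incoherent Eisenstein series on $\SL_2$ as degrees of special cycles on the moduli scheme of Drinfeld modules with complex multiplication. The points of a special cycle are counted by Hilbert's Theorem 90, and their multiplicities are read off from the coefficients of a twisted polynomial. The Siegel-Weil formula, the endomorphism rings of supersingular Drinfeld modules, and the theory of canonical liftings are not used.
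\end{abstract}

\maketitle

\section*{Introduction}

Kudla's program (cf.\ \cite{Kud}) predicts that central derivatives of incoherent Eisenstein series are generating series for degrees of special cycles. Its most basic instance is the formula of Kudla, Rapoport, and Yang \cite{KRY} for elliptic curves with complex multiplication. Over number fields, this formula was extended to CM fields by Howard \cite{How}, and Sankaran \cite{San} derived a version for zero-dimensional Shimura varieties from the Siegel-Weil formula. The analogue for Drinfeld modules is the main theorem of Wei \cite{Wei1}. Feng, Yun, and Zhang \cite{FYZ} later obtained formulas of this type in all ranks and for all derivatives, for everywhere unramified quadratic extensions, by means of perverse sheaves. In this article we prove Wei's theorem by an elementary argument, with arbitrary ramification.\\

Let $K/k$ be a quadratic extension of global function fields of odd characteristic, with quadratic character $\chi$. Let $\infty$ be a place of $k$ which does not split in $K$, and $f_\infty$ its residue degree. Write $A\subset k$ and $O_K\subset K$ for the rings of functions with no pole away from $\infty$. To $\alpha\in k^\times$ and an additive character $\psi$ of $k\backslash\AA_k$ one attaches an incoherent Eisenstein series on $\SL_2(\AA_k)$ (see Section~\ref{sec:Eis}). Let $\eta^{(\alpha),*}_\beta(y)$ be the Fourier coefficients of its derivative at $s=0$. On the geometric side, let $\Xcal_{O_K}$ be the smooth compactification of the coarse moduli scheme of rank one Drinfeld $O_K$-modules. It carries special $0$-cycles $\mathbf z(y,\beta)$, whose finite part is given by a moduli problem (see Definitions~\ref{defn:Z} and~\ref{defn:z}).

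\begin{thm}\label{thm:intro}
{\rm (cf.\ Theorem~\ref{thm:main}; \cite[Theorems 0.1 and 7.14]{Wei1})}
For all $y\in\AA_k^\times$ and $\beta\in k^\times$,
$$\eta^{(\alpha),*}_\beta(y)=-\frac{\chi(y)|y|_{\AA_k}}{f_\infty\cdot\#\Pic(A)}\cdot\deg\mathbf z(y,\beta).$$
\end{thm}

The cycles are those of \cite{Wei1}, with two qualifications. First, we also define them when $\psi$ does not satisfy the parity condition imposed in \cite[Section 7]{Wei1}. Secondly, the part above $\infty$ is divided by $[O_K^\times:A^\times]$. This index is $1$ unless $K/k$ is a constant field extension, and in that case the correction is necessary (see Remark~\ref{rem:const}).\\

The proof in \cite{Wei1} converts the Fourier coefficient into a sum of representation numbers by the Siegel-Weil formula of \cite{Wei2}. It matches these with elements of quaternion orders arising from supersingular Drinfeld modules, and takes the multiplicities from Gross's theorem on canonical liftings of formal modules \cite{Gro}. We avoid all three steps. A special morphism amounts to one twisted polynomial $g$ with $g\phi'_a=\phi_{\bar a}g$ for all $a\in O_K$, and we argue as follows.
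\begin{itemize}
\item[(1)] By Hilbert's Theorem 90, the geometric points of a special cycle lie in one isogeny class, whose group of self-quasi-isogenies is $k^\times$. They are therefore indexed by fractional ideals of $O_K$ modulo $k^\times$, and unique factorization counts them (Proposition~\ref{prop:points}).
\item[(2)] Comparing coefficients in $g\phi'_a=\phi_{\bar a}g$ for a single $a$ bounds the multiplicity of a point from above. Factoring a power of Frobenius out of $g$ shows that the bound is attained (Proposition~\ref{prop:lift}).
\item[(3)] The resulting degree is a product of local factors. One volume computation gives the same product for the Fourier coefficient (Lemma~\ref{lem:Whit}).
\end{itemize}
Beyond the definition of the Eisenstein series, the results we quote are the reciprocity law and the norm theorem for $K/k$, two properties of the Weil index, and the basic theory of rank one Drinfeld modules listed in Section~\ref{sec:Dri}. No result of \cite{Wei1} is used.

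Several of the ideas have earlier sources. Evaluating both sides in closed form is the plan of \cite{KRY}, and moving special morphisms by ideals is a standard device there and in \cite{How}. The expression of Whittaker functions by local densities is classical (cf.\ \cite{Kud}). The statement of Proposition~\ref{prop:lift} is Gross's formula transposed to Drinfeld modules (cf.\ \cite{Dor} and \cite{Che} for related work on singular moduli). That each uniformizer gains one order of lifting is also the mechanism in \cite{Gro}, and our construction of the lift adapts Drinfeld's rigidity argument (cf.\ \cite[Section 1]{Kat}). What we add is the direct treatment of (1) and (2), which needs no quaternion orders, genus theory, or formal cohomology.\\

Section~\ref{sec:prelim} contains the notation, the definition of the Eisenstein series, and a lemma on ideals. The Fourier coefficients are computed in Section~\ref{sec:Fourier}. In Section~\ref{sec:geo} we determine the special cycles and deduce Theorem~\ref{thm:intro}.

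\section{Preliminary}\label{sec:prelim}

\subsection{Basic setting}

Let $\FF_q$ be the constant field of $k$, of odd characteristic $p$. For a place $v$ of $k$, the symbols $k_v$, $O_v$, $\pi_v$, $q_v$ denote the completion, its valuation ring, a uniformizer, and the size of the residue field, and $|\pi_v|_v=q_v^{-1}$. Fix a non-trivial character $\psi=\otimes_v\psi_v$ of $k\backslash\AA_k$, and let $\pi_v^{-\delta_v}O_v$ be the largest fractional ideal on which $\psi_v$ is trivial.

We write $a\mapsto\bar a$ for the conjugation of $K/k$ and $N$ for the norm. Put $K_v=K\otimes_kk_v$, with maximal order $O_{K_v}$. Let $f_v$ be the residue degree of $v$ in $K$, and put $d_v=q_v$ if $v$ ramifies in $K$ and $d_v=1$ otherwise. The places $v\neq\infty$ are called finite, and $t$ is the number of finite places ramified in $K$. From class field theory we use that every $c\in k^\times$ satisfies $\prod_v\chi_v(c)=1$, and that $c\in N(K^\times)$ if and only if $\chi_v(c)=1$ for all $v$.

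\subsection{The incoherent Eisenstein series}\label{sec:Eis}

We follow the definitions of \cite[Section 6]{Wei1}. Choose $\epsilon_\infty\in k_\infty^\times$ with $\chi_\infty(\epsilon_\infty)=-1$, and let $\epsilon_v=1$ for finite $v$. For $\alpha\in k^\times$, the spaces $\Ccal_v=(K_v,Q_v)$ with $Q_v=\epsilon_v\alpha N$ form an incoherent collection. Put $e_v=-\delta_v-\ord_v(\epsilon_v\alpha)$ and
$$\Lambda_v:=\begin{cases}\Pi_v^{e_v}O_{K_v},&\text{if $v$ is split or ramified,}\\ \pi_v^{\lceil e_v/2\rceil}O_{K_v},&\text{if $v$ is inert,}\end{cases}$$
where $\Pi_v\in K_v$ is a fixed element whose norm is a uniformizer. In terms of
$$\ell(x):=\ord_vQ_v(x)+\delta_v,$$
the lattice $\Lambda_v$ has an $O_{K_v}$-generator with $\ell=0$ if $v$ splits, and $\Lambda_v=\{x:\ell(x)\geq0\}$ otherwise. Hence multiplying $\alpha$ by a square does not change the isometry class of $(\Ccal_v,\Lambda_v)$, and we assume from now on that $\alpha\in A$. Let $\Sigma$ be the finite set of inert places with $e_v$ odd, and put
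$$\lambda_v:=\frac{2}{q_v+1}\quad\text{for }v\in\Sigma,\qquad\lambda_v:=1\quad\text{for }v\notin\Sigma.$$

Write $\nfk(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, $\mfk(a)=\left(\begin{smallmatrix}a&0\\0&a^{-1}\end{smallmatrix}\right)$, and $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. In the Weil representation $\omega_v$ of $\SL_2(k_v)$ on the Schwartz functions on $\Ccal_v$, the element $\nfk(b)$ is multiplication by $\psi_v(bQ_v(x))$, the element $\mfk(a)$ sends $\varphi(x)$ to $\chi_v(a)|a|_v\varphi(ax)$, and $w$ is the Fourier transform times the Weil index $\varepsilon_v$ of $\Ccal_v$. The Siegel section is $\Phi=\otimes_v\Phi_v$, where
$$\Phi_v(g,s):=|a|_v^s\cdot\big(\omega_v(g)\mathbf 1_{\Lambda_v}\big)(0)\qquad\text{for }g\in\nfk(b)\mfk(a)\SL_2(O_v).$$
In particular,
\begin{equation}\label{eq:section}
\Phi_v(w\nfk(b),s)=\varepsilon_v\max(1,|b|_v)^{-s}\int_{\Lambda_v}\psi_v\big(bQ_v(x)\big)\,dx,
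\end{equation}
where $dx$ is self-dual for the pairing $\psi_v\big(Q_v(x+x')-Q_v(x)-Q_v(x')\big)$.

The Weil indices of a quadratic form over $k$ have product $1$, and the anisotropic quaternary form over $k_v$ has Weil index $-1$ (cf.\ \cite[Propositions 4 and 5]{We}). Applying these facts to $\alpha N$ over $k$ and to $\alpha N\oplus(-Q_\infty)$ over $k_\infty$, we get
\begin{equation}\label{eq:sign}
\prod_v\varepsilon_v=-1.
\end{equation}

Let $L(s,\chi)=\prod_vL_v(s)$ be the Hecke $L$-function and $\Delta:=\prod_vq_v^{\delta_v}d_v$. With $B$ the upper triangular subgroup of $\SL_2$, set
$$\widetilde E(g,s):=\Delta^{(s+1)/2}L(s+1,\chi)\sum_{\gamma\in B(k)\backslash\SL_2(k)}\Phi(\gamma g,s).$$
By the Hurwitz formula, this is the normalization of \cite{Wei1}. The series converges for $\re(s)>1$ and continues to a rational function of $q^{-s}$ which is regular at $s=0$. Giving $k\backslash\AA_k$ volume one, we put
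$$\widetilde E_\beta^*(y,s):=\int_{k\backslash\AA_k}\widetilde E(\nfk(b)\mfk(y),s)\psi(-\beta b)\,db,\qquad\eta^{(\alpha),*}_\beta(y):=\frac{\partial}{\partial s}\widetilde E^*_\beta(y,s)\Big|_{s=0}.$$

For $y\in\AA_k^\times$ and $\beta\in k^\times$, we use throughout the notation
$$m:=\beta/\alpha,\qquad n_v:=\ord_v(y_v^2\beta)+\delta_v,\qquad\Diff(\beta):=\{v:\chi_v(\epsilon_vm)=-1\}.$$
Thus $\Diff(\beta)$ is the set of places where $\Ccal_v$ does not represent $\beta$. It consists of an odd number of non-split places, and it equals $\{\infty\}$ exactly when $m\in N(K^\times)$.

\subsection{Counting ideals}

Let $\Ical_K$ be the group of fractional ideals of $O_K$. A \emph{generalized ideal} is a finite formal product of primes of $O_K$, with integer exponents at the split primes and rational exponents at the others. It is \emph{integral} if no exponent is negative. For a fractional ideal $\Nfk$ of $A$, put
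$$\Rcal(\Nfk):=2^t\cdot\#\Pic(A)\cdot\prod_{v\text{ split}}(\ord_v\Nfk+1)\quad\text{if }\Nfk\subset A,$$
and $\Rcal(\Nfk):=0$ otherwise.

\begin{lem}\label{lem:count}
Let $\cfk$ be a generalized ideal with $\cfk\bar\cfk=\Nfk O_K$. Then
$$\#\{\afk\in\Ical_K/k^\times:\cfk\,\bar\afk\,\afk^{-1}\text{ is integral}\}=\Rcal(\Nfk).$$
\end{lem}

\begin{proof}
The ideals $\bar\afk\afk^{-1}$ are exactly those with exponent $0$ at each non-split prime and opposite exponents at each pair of conjugate split primes. Hence $\cfk\bar\afk\afk^{-1}$ takes $\prod_{v\text{ split}}(\ord_v\Nfk+1)$ integral values if $\Nfk\subset A$, and none otherwise. The kernel of $\afk\mapsto\bar\afk\afk^{-1}$ is generated by the ideals coming from $A$ and the $t$ ramified primes, so it has $2^t\cdot\#\Pic(A)$ classes modulo $k^\times$.
\end{proof}

\section{Fourier coefficients of the Eisenstein series}\label{sec:Fourier}

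\subsection{Whittaker functions}

Fix $y\in\AA_k^\times$ and $\beta\in k^\times$. With the self-dual measure on $k_v$, which gives $O_v$ the volume $q_v^{-\delta_v/2}$, define
\begin{align*}
W_v(s)&:=\int_{k_v}\Phi_v(w\nfk(b),s)\psi_v(-y_v^2\beta b)\,db,\\
P_v(s)&:=\varepsilon_v^{-1}(q_v^{\delta_v}d_v)^{1/2}L_v(s+1)W_v(s).
\end{align*}

\begin{lem}\label{lem:Whit}
The function $P_v$ is rational in $q_v^{-s}$ and regular at $s=0$. It is identically $1$ for almost all $v$, and identically $0$ if $n_v<0$. Suppose $n_v\geq0$.
\begin{itemize}
\item[(1)] If $v\notin\Diff(\beta)$, then $P_v(0)=n_v+1$ for split $v$, and $P_v(0)=2/f_v$ for non-split $v$.
\item[(2)] If $v\in\Diff(\beta)$, then $P_v(0)=0$ and $P_v'(0)=f_v^{-1}(n_v+\lambda_v)\ln q_v$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\xi=y_v^2\beta$, $n=n_v$, and $X=q_v^{-s}$. The lattice $xO_{K_v}$ has (generalized) index $q_v^{2\ell(x)}d_v$ in its dual. So the measure $\mu=d_v^{1/2}dx$ satisfies
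$$\mu(xO_{K_v})=q_v^{-\ell(x)},\qquad\mu(xO_{K_v}^\times)=q_v^{-\ell(x)}(1-q_v^{-1})L_v(1)^{-1}.$$
Insert $\max(1,|b|_v)^{-s}=(1-X)\sum_{r\geq0}X^r\mathbf 1_{\pi_v^{-r}O_v}(b)$ into \eqref{eq:section} and integrate over $b$ first. For $\re(s)>1$ this gives
\begin{equation}\label{eq:density}
P_v(s)=L_v(s+1)(1-X)\sum_{r\geq0}\rho_rX^r,\qquad\rho_r:=q_v^r\mu(S_r),
\end{equation}
where $S_r=\{x\in\Lambda_v:Q_v(x)\equiv\xi\bmod\pi_v^{r-\delta_v}\}$. If $n<0$, every $S_r$ is empty. Assume $n\geq0$.

For $r>n$, the congruence says that $Q_v(x)\in\xi(1+\pi_v^{r-n}O_v)$. The group $N(O_{K_v}^\times)$ contains $1+\pi_vO_v$, and its index $i_v$ in $O_v^\times$ is $2$ for ramified $v$ and $1$ otherwise. Hence $S_r$ meets exactly those $O_{K_v}^\times$-orbits in $\Lambda_v$ which contain a solution of $Q_v(x)=\xi$, and it fills the fraction $i_vq_v^{n-r}(1-q_v^{-1})^{-1}$ of each. The number $M$ of these orbits is $n+1$ if $v$ splits, $0$ if $v\in\Diff(\beta)$, and $1$ in the remaining case. Therefore
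$$\rho_r=i_vM\cdot L_v(1)^{-1}\qquad\text{for all }r>n.$$
By \eqref{eq:density}, $P_v$ is rational in $X$ and $P_v(0)=i_vM$, which proves (1). For almost all $v$ we have $n=0$ and $\rho_0=i_v=M=1$, so that
$$P_v(s)=L_v(s+1)\big(1-X+L_v(1)^{-1}X\big)=1.$$

If $v\in\Diff(\beta)$, then $M=0$, so $P_v(0)=0$ and
$$P_v'(0)=L_v(1)(\rho_0+\cdots+\rho_n)\ln q_v.$$
For $r\leq n$ we have $S_r=\{x:\ell(x)\geq r\}$. Thus $\rho_r=1$ if $r$ is a value of $\ell$, and $\rho_r=q_v^{-1}$ if not. When $v$ is ramified, $\ell$ takes all integer values and $L_v(1)=1$, which gives $(n+1)\ln q_v$. When $v$ is inert, the values of $\ell$ are the integers congruent to $e_v$ modulo $2$, the integer $n$ is not among them, and $L_v(1)=(1+q_v^{-1})^{-1}$. Then $L_v(1)(\rho_0+\cdots+\rho_n)$ equals $(n+1)/2$ for even $e_v$, and $n/2+1/(q_v+1)$ for odd $e_v$. This proves (2).
\end{proof}

\subsection{The derivative at $s=0$}

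\begin{prop}\label{prop:Fourier}
We have $\eta^{(\alpha),*}_\beta(y)=0$ if some $n_v<0$ or if $\#\Diff(\beta)>1$. If all $n_v\geq0$ and $\Diff(\beta)=\{v_0\}$, then
$$\eta^{(\alpha),*}_\beta(y)=-\chi(y)|y|_{\AA_k}\cdot\frac{2^t}{f_\infty}\cdot(n_{v_0}+\lambda_{v_0})\ln q_{v_0}\cdot\prod_{v\text{ \rm split}}(n_v+1).$$
\end{prop}

\begin{proof}
The cosets in $B(k)\backslash\SL_2(k)$ are represented by $1$ and the $w\nfk(b)$ with $b\in k$. The first does not contribute, as $\beta\neq0$. Unfolding the others and using $w\nfk(b)\mfk(y)=\mfk(y^{-1})w\nfk(y^{-2}b)$ and \eqref{eq:sign}, we obtain
\begin{align*}
\widetilde E^*_\beta(y,s)&=\Delta^{(s+1)/2}L(s+1,\chi)\cdot\chi(y)|y|_{\AA_k}^{1-s}\prod_vW_v(s)\\
&=-\chi(y)|y|_{\AA_k}^{1-s}\Delta^{s/2}\prod_vP_v(s).
\end{align*}
The last product is finite. Now apply Lemma~\ref{lem:Whit}, noting that the product of $2/f_v$ over all non-split $v$ is $2^{t+1}/f_\infty$.
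\end{proof}

\section{Algebro-geometric aspects}\label{sec:geo}

\subsection{Drinfeld modules of rank one}\label{sec:Dri}

From now on, a \emph{Drinfeld module} is a Drinfeld $O_K$-module of rank one over an $O_K$-scheme. We denote it by $\phi$ and suppress the underlying line bundle. Over a sufficiently small affine open $\Spec R$ it has a \emph{standard form} $\phi:O_K\to R\{\tau\}$, where $\tau c=c^p\tau$. This means that for $a\neq0$ the polynomial $\phi_a$ has constant term $a$, degree $\log_p\#(O_K/a)$, and invertible leading coefficient. We always use such coordinates. We need the following standard facts (cf.\ \cite[Sections 2, 5, and 8]{Dri}, \cite{Hay}, and \cite[Chapters 1 and 2]{Lau}), none of which involves the subfield $k$.

\begin{itemize}
\item[(D1)] Drinfeld modules form a Deligne-Mumford stack $\Mcal$, \'etale and of finite type over $O_K$. Its coarse moduli scheme is $\Spec O_H$. Here $H$ is the maximal unramified abelian extension of $K$ in which the place above $\infty$ splits completely, and $O_H$ is the integral closure of $O_K$ in $H$.
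\item[(D2)] For a non-zero ideal $\afk\subset O_K$ there is an isogeny $u_\afk:\phi\to\phi^\afk$ whose kernel is the $\afk$-torsion $\phi[\afk]$. It is compatible with base change and with products of ideals, and $\phi^\afk\cong\phi$ when $\afk$ is principal.
\item[(D3)] Over an algebraically closed $O_K$-field $\kappa$, any two Drinfeld modules are isogenous, and each has endomorphism ring $O_K$. Suppose that $O_K\to\kappa$ has kernel $\Pfk\neq0$, and write $\#(O_K/\Pfk)=p^h$. Then $\phi[\Pfk]=\ker\tau^h$, and the torsion points of $\phi$ in $\kappa$ form an $O_K$-module isomorphic to $\bigoplus_{\Qfk\neq\Pfk}K_\Qfk/O_{K,\Qfk}$.
\end{itemize}

An \emph{$A$-morphism} $g:\phi'\to\phi$ is a homomorphism of the underlying group schemes which commutes with $A$. We call it \emph{linear} if $g\phi'_a=\phi_ag$ for all $a\in O_K$, and \emph{antilinear} if $g\phi'_a=\phi_{\bar a}g$ for all $a\in O_K$.

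\begin{lem}\label{lem:rigid}
The leading coefficient of a non-zero $A$-morphism $g\in R\{\tau\}$ is not nilpotent. In particular, an $A$-morphism which vanishes modulo a nilpotent ideal is zero.
\end{lem}

\begin{proof}
Let $c$ be this coefficient. Take a non-constant $a\in A$, and let $d\geq1$ be the degree of $\phi_a$. The top terms of $g\phi'_a=\phi_ag$ show that $c$ is a unit times $c^{p^d}$. If $c$ were nilpotent, it would be zero.
\end{proof}

\subsection{Special morphisms}

Let $0\neq\beta\in A$, and let $\Ifk\subset O_K$ be a non-zero ideal. The ring
$$O_{\Dcal_\alpha}=\left\{\begin{pmatrix}a_1&a_2\\-\alpha\bar a_2&\bar a_1\end{pmatrix}:a_1,a_2\in O_K\right\}$$
acts on $\phi^{\oplus2}$ for every Drinfeld module $\phi$. The following moduli problem is the one in \cite[Section 7.2]{Wei1}.

\begin{defn}\label{defn:Z}
A \emph{special morphism} is a homomorphism $b:(\phi^\Ifk)^{\oplus2}\to\phi^{\oplus2}$ of group schemes which commutes with $O_{\Dcal_\alpha}$ and is antilinear for the scalar action of $O_K$. Let $\Zcal(\Ifk,\beta)$ be the stack of pairs $(\phi,b)$ with $b$ special and $(b\,u_\Ifk^{\oplus2})^2=\phi_{-\beta}$, and let $\mathbf Z(\Ifk,\beta)$ be its coarse moduli scheme.
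\end{defn}

The existence of $\mathbf Z(\Ifk,\beta)$ is part of Theorem~\ref{thm:Z} below. We first remove the matrices. The four entries of a special morphism $b$ are antilinear. Commuting with all $\left(\begin{smallmatrix}a&0\\0&\bar a\end{smallmatrix}\right)$ then means that the diagonal entries are also linear. This gives $b_{ii}\phi^\Ifk_{a-\bar a}=0$ for all $a$, that is, $b_{ii}=0$. Commuting with $\left(\begin{smallmatrix}0&1\\-\alpha&0\end{smallmatrix}\right)$ then means that $b_{21}=-\phi_\alpha b_{12}$. Writing $g=b_{12}$, we see that $\Zcal(\Ifk,\beta)$ classifies the pairs $(\phi,g)$ with
\begin{equation}\label{eq:moduli}
g:\phi^\Ifk\to\phi\ \text{ antilinear},\qquad\phi_\alpha(gu_\Ifk)^2=\phi_\beta.
\end{equation}

\begin{lem}\label{lem:unram}
$\Zcal(\Ifk,\beta)$ is a Deligne-Mumford stack, unramified and of finite type over $O_K$.
\end{lem}

\begin{proof}
Let $\phi$ and $\phi^\Ifk$ be in standard form over $R$, and let $g$ solve \eqref{eq:moduli} over a non-zero $R$-algebra. By Lemma~\ref{lem:rigid}, its leading coefficient survives in some residue field, so $\deg g\leq\deg\phi_\beta$. Hence the solutions form a closed subscheme of an affine space over $R$. This scheme is unramified over $R$ by the second assertion of Lemma~\ref{lem:rigid}. The result now follows from (D1).
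\end{proof}

\subsection{Geometric points}

Let $\iota:O_K\to\kappa$ be an algebraically closed $O_K$-field, and put $\Pfk=\ker\iota$. For $0\neq g\in\kappa\{\tau\}$, let $\hgt(g)$ be the lowest exponent of $\tau$ in $g$. If $g$ is an antilinear morphism, comparing lowest terms gives
$$\iota(\bar a)=\iota(a)^{p^{\hgt(g)}},\qquad\forall a\in O_K.$$
This forces $\bar\Pfk=\Pfk$. It also forces $\Pfk\neq0$, because the conjugation of $O_K$ is not a power of Frobenius. So $\Zcal(\Ifk,\beta)(\kappa)$ is empty unless $\Pfk$ lies above a finite non-split place $v_0$, which we now assume. Let $p^h=\#(O_K/\Pfk)$. For linear $g$, the same comparison shows that $h$ divides $\hgt(g)$.

Let $g\neq0$ be a linear or antilinear morphism with source $\phi$. By (D3), its zeros in $\kappa$ form the module $\phi[\bfk](\kappa)\cong O_K/\bfk$ for a unique ideal $\bfk$ prime to $\Pfk$. We define the generalized ideal
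$$[g]:=\Pfk^{\hgt(g)/h}\,\bfk.$$
Under composition the heights add, and so do the lengths of the modules of zeros at each prime, up to conjugation. Hence
\begin{equation}\label{eq:rule}
[g'g]=[g'][g]\ \text{ for linear }g,\qquad[g'g]=\overline{[g']}\,[g]\ \text{ for antilinear }g.
\end{equation}
By (D2) and (D3) we have $[u_\afk]=\afk$ and $[\phi_a]=aO_K$. Moreover, $g_1$ factors through $g$ if and only if $\ker g\subset\ker g_1$ as schemes, that is, if and only if $[g_1][g]^{-1}$ is integral.

By a \emph{quasi-isogeny} we mean a non-zero linear or antilinear element of $\Hom_A(\phi,\phi')\otimes_Ak$. The factorization criterion shows that quasi-isogenies are invertible. The symbol $[\,\cdot\,]$ and the rule \eqref{eq:rule} extend to them, and we obtain:
\begin{itemize}
\item[(a)] a quasi-isogeny $g$ is a morphism if and only if $[g]$ is integral;
\item[(b)] $u\mapsto[u]$ is a bijection from the linear quasi-isogenies with source $\phi$, taken up to isomorphism of the target, onto $\Ical_K$.
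\end{itemize}

\begin{lem}\label{lem:exist}
A Drinfeld module $\phi$ over $\kappa$ has an antilinear quasi-isogeny $x:\phi\to\phi$ with $x^2=m$ if and only if $\Diff(\beta)=\{v_0\}$.
\end{lem}

\begin{proof}
Let $\phi'_a$ be obtained by raising the coefficients of $\phi_{\bar a}$ to the power $q_{v_0}$. Since $\iota(\bar a)^{q_{v_0}}=\iota(a)$, this defines a Drinfeld module over the same $O_K$-field, and the $q_{v_0}$-Frobenius is an antilinear morphism $\phi\to\phi'$. Composing it with an isogeny $\phi'\to\phi$, we get an antilinear endomorphism $x_1\neq0$ of $\phi$. By (D3), the antilinear quasi-isogenies $\phi\to\phi$ are the $cx_1$ with $c\in K^\times$. The element $x_1^2$ lies in $K^\times$ and commutes with $x_1$, so it lies in $k^\times$. As $(cx_1)^2=N(c)x_1^2$, it remains to show that $\chi_v(x_1^2)=-1$ exactly for $v=v_0$ and $v=\infty$.

For any other $v$, the rational $v$-adic Tate module of $\phi$ is isomorphic to $K_v$ by (D3). On it $x_1$ acts by $z\mapsto c_v\bar z$ for some $c_v\in K_v$, so $x_1^2=N(c_v)$. On the other hand, $x_1^2$ is not a global norm. Otherwise some antilinear $x$ would satisfy $(x-1)(x+1)=0$ in the domain $\End_A(\phi)\otimes_Ak$, whereas $\pm1$ are not antilinear. The norm theorem and the reciprocity law finish the proof.
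\end{proof}

\begin{prop}\label{prop:points}
Put $\Nfk:=m\,N(\Ifk)^{-1}$. The groupoid $\Zcal(\Ifk,\beta)(\kappa)$ is empty unless $\Diff(\beta)=\{v_0\}$. In that case it has $\Rcal(\Nfk)$ isomorphism classes, and each of its objects $(\phi,g)$ satisfies $\hgt(g)/h=\ord_{v_0}(\Nfk)/f_{v_0}$.
\end{prop}

\begin{proof}
Consider all pairs $(\phi,x)$, where $x:\phi\to\phi$ is an antilinear quasi-isogeny with $x^2=m$. By (a), setting $x=gu_\Ifk$ identifies $\Zcal(\Ifk,\beta)(\kappa)$ with the pairs for which $[g]=[x]\Ifk^{-1}$ is integral. By \eqref{eq:rule}, every pair satisfies $[g]\overline{[g]}=\Nfk O_K$. The exponent of $\Pfk$ in this equality gives the last assertion. The first assertion follows from Lemma~\ref{lem:exist}.

Suppose $\Diff(\beta)=\{v_0\}$, and fix one pair $(\phi,x)$. Every linear quasi-isogeny $u:\phi\to\phi'$ gives a pair $(\phi',uxu^{-1})$, and every pair $(\phi',x')$ arises in this way. Indeed, choose any $u:\phi\to\phi'$ by (D3). Then $u^{-1}x'u=cx$ with $c\in K^\times$ and $N(c)=1$. By Hilbert's Theorem 90, $c=z/\bar z$ for some $z\in K^\times$, and so $x'=(uz)x(uz)^{-1}$.

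The centralizer of $x$ in $K^\times$ is $k^\times$. Hence $u_1$ and $u_2$ give isomorphic pairs if and only if they differ by an isomorphism of the targets and an element of $k^\times$. By (b), the isomorphism classes of pairs are thus indexed by $\afk=[u]\in\Ical_K/k^\times$. Finally, $x'u=ux$ and \eqref{eq:rule} give $[x']=[x]\,\bar\afk\,\afk^{-1}$. Lemma~\ref{lem:count} with $\cfk=[x]\Ifk^{-1}$ yields the count.
\end{proof}

\subsection{Multiplicities}

Keep $v_0$, $\Pfk$, and $h$ as above. Let $\Wcal$ be the completed strict henselization of $O_K$ at $\Pfk$, and take $\kappa$ to be its residue field. We can write $K=k(\varpi)$ with $\varpi^2\in A$ and $\ord_{v_0}(\varpi^2)=f_{v_0}$. Then $\varpi\in O_K$ is a uniformizer of $\Wcal$, and $\bar\varpi=-\varpi$.

\begin{prop}\label{prop:lift}
Let $\phi'$ and $\phi$ be Drinfeld modules over $\Wcal$, and let $g:\phi'\to\phi$ be a non-zero antilinear morphism over $\kappa$. Put $\nu=\lfloor\hgt(g)/h\rfloor+1$. For $n\geq1$, the morphism $g$ lifts to an antilinear morphism over $\Wcal/\varpi^n$ if and only if $n\leq\nu$.
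\end{prop}

\begin{proof}
Let $G=\sum_iG_i\tau^i$ be a lift over $\Wcal/\varpi^n$. Let $J_j$ be the ideal $(G_0,\dots,G_j)$, with $J_j=0$ for $j<0$. Write $\phi_\varpi=\sum_ic_i\tau^i$ and $\phi'_\varpi=\sum_ic_i'\tau^i$. Then $c_0=c_0'=\varpi$, and by (D3) both $c_i$ and $c_i'$ are divisible by $\varpi$ for $i<h$. The coefficient of $\tau^j$ in $G\phi'_\varpi+\phi_\varpi G=0$ gives
$$(\varpi^{p^j}+\varpi)G_j=-\sum_{i<j}\Big(G_i(c'_{j-i})^{p^i}+c_{j-i}G_i^{p^{j-i}}\Big)\ \in\ J_{j-h}+\varpi J_{j-1}.$$
Since $p$ is odd, $\varpi^{p^j}+\varpi$ is a unit times $\varpi$ for every $j\geq0$. By induction on $j$ we get
$$\varpi J_j\subset J_{j-h}.$$
Now $J_{\hgt(g)}$ is the unit ideal, so $\varpi^\nu\in J_{\hgt(g)-\nu h}=0$. This means that $n\leq\nu$.

For the converse, take $\phi''=\phi^\bfk$, where $\bfk\Pfk^{\nu-1}$ is principal. By (D2) there is an isogeny $u:\phi''\to\phi$ over $\Wcal$ which is a composite of $\nu-1$ isogenies $u_\Pfk$. Each of these reduces to a unit times $\tau^h$. In particular its constant term is divisible by $\varpi$, and therefore
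\begin{equation}\label{eq:contract}
u_\Pfk\cdot\varpi^i\,\Wcal\{\tau\}\subset\varpi^{i+1}\,\Wcal\{\tau\},\qquad\forall i\geq1.
\end{equation}
Since $\hgt(g)\geq(\nu-1)h$ and $\kappa$ is perfect, there is $G'\in\Wcal\{\tau\}$ such that $G:=uG'$ reduces to $g$. For $a\in O_K$ we have
$$G\phi'_a-\phi_{\bar a}G=u\cdot(G'\phi'_a-\phi''_{\bar a}G').$$
The left side vanishes modulo $\varpi$. As $\kappa\{\tau\}$ is a domain, so does the factor in parentheses. By \eqref{eq:contract}, the left side then vanishes modulo $\varpi^\nu$. Thus $G$ is an antilinear lift over $\Wcal/\varpi^\nu$.
\end{proof}

The degree of a scheme $\mathbf Z$ finite over $\FF_q$ is $\deg\mathbf Z:=\sum_{\xi\in\mathbf Z}\ln\#\Ocal_{\mathbf Z,\xi}$.

\begin{thm}\label{thm:Z}
Put $\Nfk=m\,N(\Ifk)^{-1}$. The stack $\Zcal(\Ifk,\beta)$ is empty unless $\Nfk\subset A$ and $\Diff(\beta)=\{v_0\}$ with $v_0$ finite. In that case its coarse moduli scheme $\mathbf Z(\Ifk,\beta)$ is finite \'etale of rank $\Rcal(\Nfk)$ over $O_K/\Pfk^\nu$, where $\Pfk$ is the prime above $v_0$ and $\nu=(\ord_{v_0}\Nfk+1)/f_{v_0}$. Consequently, whenever $\Diff(\beta)=\{v_0\}$ with $v_0$ finite,
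$$\deg\mathbf Z(\Ifk,\beta)=\Rcal(\Nfk)\cdot(\ord_{v_0}\Nfk+1)\ln q_{v_0}.$$
\end{thm}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:points} and the discussion preceding it. If $v_0$ is inert, then $\ord_{v_0}\Nfk$ is odd, because $\chi_{v_0}(m)=-1$. So in both the inert and the ramified case, every $\kappa$-point $(\phi,g)$ has $\lfloor\hgt(g)/h\rfloor+1=\nu$.

By (D1), $\phi$ lifts uniquely to $\Wcal$ and to each $\Wcal/\varpi^n$. By Lemma~\ref{lem:rigid}, an antilinear lift of $g$ to $\Wcal/\varpi^n$ automatically satisfies the equation in \eqref{eq:moduli}. Proposition~\ref{prop:lift} therefore shows that $(\phi,g)$ lifts to $\Wcal/\varpi^n$ exactly for $n\leq\nu$. The completed strict local ring at this point is a quotient of $\Wcal$ by Lemma~\ref{lem:unram}, so it equals $\Wcal/\varpi^\nu$.

Hence $\Zcal(\Ifk,\beta)$ is \'etale and of finite type over the artinian ring $O_K/\Pfk^\nu$. After a finite \'etale base change it becomes a disjoint union of classifying stacks of finite groups, one for each isomorphism class of $\kappa$-points. Its \'etale sheaf of isomorphism classes is thus a finite \'etale scheme over $O_K/\Pfk^\nu$, and this is the coarse moduli scheme. Its rank is $\Rcal(\Nfk)$ by Proposition~\ref{prop:points}. The degree formula follows from $\#(O_K/\Pfk^\nu)=q_{v_0}^{\nu f_{v_0}}$; when $\Nfk\not\subset A$, both of its sides are zero.
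\end{proof}

\subsection{Geometric interpretation of the Fourier coefficients}

Let $\Xcal_{O_K}$ be the smooth projective curve with function field $H$. The degree of a closed point is the logarithm of the size of its residue field. We regard $\mathbf Z(\Ifk,\beta)$ as a $0$-cycle on $\Xcal_{O_K}$ by pushing it forward along the forgetful map to $\Spec O_H$, which preserves degrees. Above $\infty$ there are $\#\Pic(O_K)$ points $\infty'_\Afk$, indexed by $[\Afk]\in\Pic(O_K)$, each of degree $f_\infty\ln q_\infty$. Put $w_K:=[O_K^\times:A^\times]$.

For $y\in\AA_k^\times$, let $\Ifk_y\in\Ical_K$ be the ideal with completion $y_v^{-1}\bar\Lambda_v$ at each finite $v$. Replacing $(y,\beta)$ by $(a^{-1}y,a^2\beta)$ with $a\in k^\times$ changes neither the $n_v$, nor $\Diff(\beta)$, nor $\chi(y)|y|_{\AA_k}$. By Proposition~\ref{prop:Fourier}, it does not change $\eta^{(\alpha),*}_\beta(y)$ either. As in \cite{Wei1}, the cycle is defined after any such replacement for which $\beta\in A$ and $\Ifk_y\subset O_K$.

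\begin{defn}\label{defn:z}
Put $\mathbf z(y,\beta):=0$ if some $n_v<0$ or if $\#\Diff(\beta)>1$. Otherwise let $\Diff(\beta)=\{v_0\}$, and define a $0$-cycle with rational coefficients as follows.
\begin{itemize}
\item[(i)] If $v_0$ is finite and $v_0\notin\Sigma$, then $\mathbf z(y,\beta):=\mathbf Z(\Ifk_y,\beta)$.
\item[(ii)] If $v_0=\infty$, then
$$\mathbf z(y,\beta):=\frac{n_\infty+\lambda_\infty}{f_\infty w_K}\sum_{[\Afk]\in\Pic(O_K)}\#\{x\in\Afk\bar\Afk^{-1}\bar\Ifk_y:N(x)=m\}\cdot\infty'_\Afk.$$
\item[(iii)] If $v_0$ is finite and $v_0\in\Sigma$, we choose the replacement so that $\Ifk_y$ is divisible by the prime $\Pfk$ above $v_0$, and put
$$\mathbf z(y,\beta):=\frac{q_{v_0}\,\mathbf Z(\Ifk_y,\beta)+\mathbf Z(\Ifk_y\Pfk^{-1},\beta)}{q_{v_0}+1}.$$
\end{itemize}
\end{defn}

In \cite[Section 7]{Wei1} it is assumed that $\ord_v(\alpha)+\delta_v$ is even at all inert places. Then $\Sigma=\{\infty\}$ if $\infty$ is inert, and $\Sigma$ is empty otherwise. So case (iii) does not occur there, and our $\lambda_\infty$ agrees with the constant of the same name in that paper.

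\begin{thm}\label{thm:main}
For all $y\in\AA_k^\times$ and $\beta\in k^\times$,
$$\eta^{(\alpha),*}_\beta(y)=-\frac{\chi(y)|y|_{\AA_k}}{f_\infty\cdot\#\Pic(A)}\cdot\deg\mathbf z(y,\beta).$$
\end{thm}

\begin{proof}
By Proposition~\ref{prop:Fourier}, we may assume that all $n_v\geq0$ and $\Diff(\beta)=\{v_0\}$, and we must show that
\begin{equation}\label{eq:goal}
\deg\mathbf z(y,\beta)=C\cdot(n_{v_0}+\lambda_{v_0})\ln q_{v_0},\qquad C:=2^t\,\#\Pic(A)\prod_{v\text{ split}}(n_v+1).
\end{equation}
Put $\Nfk=m\,N(\Ifk_y)^{-1}$. For finite $v$, the definition of $\Lambda_v$ gives $\ord_v\Nfk=n_v$ if $v\notin\Sigma$, and $\ord_v\Nfk=n_v-1$ if $v\in\Sigma$. If $v\in\Sigma$ and $v\neq v_0$, then $n_v$ is odd, so $n_v-1\geq0$. Hence $\Rcal(\Nfk)=C$ in cases (i) and (ii).

In case (i), the equality \eqref{eq:goal} is Theorem~\ref{thm:Z}.

In case (ii), choose $x_0\in K^\times$ with $N(x_0)=m$. By Hilbert's Theorem 90, the map $z\mapsto x=x_0\bar z/z$ is a bijection from $K^\times/k^\times$ onto the elements of norm $m$. The condition $x\in\Afk\bar\Afk^{-1}\bar\Ifk_y$ says that $x_0\bar\Ifk_y^{-1}\bar\afk\afk^{-1}$ is integral, where $\afk=z\Afk$. As $\Afk$ runs through representatives of $\Pic(O_K)$, the map $(\Afk,z)\mapsto z\Afk$ covers $\Ical_K/k^\times$ exactly $w_K$ times. By Lemma~\ref{lem:count}, the cardinalities in (ii) add up to $w_KC$, which gives \eqref{eq:goal}.

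In case (iii), Theorem~\ref{thm:Z} shows that $\mathbf Z(\Ifk_y,\beta)$ has degree $Cn_{v_0}\ln q_{v_0}$ (it is empty if $n_{v_0}=0$), and that $\mathbf Z(\Ifk_y\Pfk^{-1},\beta)$ has degree $C(n_{v_0}+2)\ln q_{v_0}$. Their weighted mean is the right side of \eqref{eq:goal}.
\end{proof}

\begin{rem}\label{rem:const}
We have $w_K=1$ unless $K=k\FF_{q^2}$, where $w_K=q+1$. The factor $w_K$ is absent from the cycle at $\infty$ in \cite{Wei1}, but it cannot be omitted. For example, take $A=\FF_q[T]$, $O_K=\FF_{q^2}[T]$, and $\alpha=\beta=1$. Take $\psi$ with $\delta_\infty=-2$ and $\delta_v=0$ for finite $v$, and let $y_\infty=\pi_\infty$ and $y_v=1$ for finite $v$. Then all $n_v=0$ and $\Diff(\beta)=\{\infty\}$, so
$$\eta^{(1),*}_1(y)=-\chi(y)|y|_{\AA_k}\frac{\ln q}{q+1}.$$
Without $w_K$, the cycle would be the single point above $\infty$, of degree $2\ln q$, and the right side of Theorem~\ref{thm:main} would be $q+1$ times too large. The discrepancy comes from the class number formula in \cite[Remark 6.3]{Wei1}, whose denominator should contain $w_K$.

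The definition of the cycles at the finite places needs no correction, provided that $\mathbf Z(\Ifk,\beta)$ is the coarse moduli scheme, as in Definition~\ref{defn:Z}. Its points are isomorphism classes of pairs $(\phi,x)$, and for a fixed $\phi$ each class contains the $w_K$ elements $zxz^{-1}$ with $z\in O_K^\times$.
\end{rem}

\end{document}
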